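\documentclass[twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}

\begin{document}

\title{Perfect mode selectivity in single-pass frequency conversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Time-ordering corrections are widely held to limit the selectivity of a single-pass frequency converter to about 83\%, and the known remedies require cascaded stages or a resonator.
In this letter we show that there is no such limit.
A hyperbolic-secant nonlinearity profile, driven by a group-velocity-matched flat-top pump of the right power, converts exactly one temporal mode, to all orders in the interaction, with an efficiency as close to unity as desired.
We prove that this is the only exactly single-mode combination of a pump and a nonlinearity profile, and that it saturates a general bound on the efficiency.
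In a finite crystal the error is exponentially small: a length of 12 profile widths guarantees a selectivity above 99.93\%.
Finally, we show that with a spectral phase mask at the input any temporal mode can be selected with arbitrary accuracy.
\end{abstract}

\maketitle

Pulsed frequency conversion (FC) gives access to the temporal modes in which a photon can carry quantum information \cite{brecht15}.
The basic device is the quantum pulse gate (QPG), which should move one chosen mode to a new color and convert no other \cite{eckstein11}.
These two demands compete. As the pump is made stronger, time-ordering corrections (TOCs) bring further modes into the process \cite{reddy13,christ13}.
The best selectivity found for a single stage is about $0.83$ \cite{reddy13,ansari18}, and this has come to be regarded as a fundamental limit on traveling-wave devices \cite{reddy15,cavity}.
The issue is a practical one: a recent thin-film QPG reached 89.6\% conversion and showed clear signs of TOCs \cite{babel26}.

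Two ways around the limit are known.
One is to cascade several stages in an interferometer \cite{reddy14,reddy15,reddy18}. Two stages are predicted to reach $0.9846$, and unity is approached as stages are added \cite{reddy15}.
The other is to trap the converted light in a cavity, which becomes single mode in the limit of very different finesses for the two colors \cite{cavity}.
Quesada and Sipe \cite{qs16} explained the cascade by showing that $N$ stages reduce the leading TOC by a factor of $N$.
They also proposed putting the TOCs to work in a single stage. With the Magnus expansion cut at third order they found complete conversion, at the price of converting two modes.

In this letter we show that the TOCs can cancel the conversion of every mode but one, exactly, in a single pass through one crystal.
We use the model of Ref.~\cite{qs16} and truncate no expansion.
We first obtain a sum rule and the general space-time coupling that converts a single mode.
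These preliminary results belong to the inverse scattering theory of the hyperbolic Dirac system \cite{nizhnik88}, whose rank-one potentials give the ``dromions'' of soliton theory \cite{dromion}. We claim no priority for them, and include short derivations.
Our main result is that one family of these couplings, and only one, factors into a pump pulse and a poling profile.
We then bound the errors of a finite device and show how to program it.

We consider a lossless waveguide with an undepleted pump and no group velocity dispersion, for which
\begin{align}\label{HI}
\hat H_I(t)=-\frac{\hbar}{\sqrt{\beta_a\beta_b}}\int dz\, g(z)\,p(t-\beta_p z)\,\hat\psi_a\hat\psi_b^\dagger+\text{H.c.}
\end{align}
Here $\hat\psi_{a,b}(z,t)$ are the envelope operators of the input and converted fields, and the $\beta_j$ are inverse group velocities.
The pump envelope $p$ and the nonlinearity profile $g$ are the Fourier transforms of the pump and phase-matching functions of Ref.~\cite{qs16}. The profile can be shaped by domain engineering \cite{dosseva16}.
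The flux amplitudes $a$ and $b$ of the two fields obey
\begin{align*}
(\partial_z+\beta_a\partial_t)a=ig^*p^*b,\qquad (\partial_z+\beta_b\partial_t)b=igp\,a .
\end{align*}
We take $\sigma=\beta_b-\beta_a>0$; for $\sigma<0$ all pulse shapes below are reversed in time.
Choosing a length $\ell$, we introduce
\begin{align*}
u=\frac{t-\beta_a z}{\sigma\ell},\quad v=\frac{\beta_b z-t}{\sigma\ell},\quad s=u+v=\frac{z}{\ell}.
\end{align*}
With $g$ and $p$ now written as functions of dimensionless arguments, and a factor $\ell$ absorbed in $p$, the equations become
\begin{align}
\partial_v a&=i\kappa^*b,\qquad \partial_u b=i\kappa a,\label{eom}\\
\kappa(u,v)&=g(s)\,p(u-\lambda s),\qquad \lambda=(\beta_p-\beta_a)/\sigma .\label{prod}
\end{align}
The inputs are $a(u,-\infty)=a_{\rm in}(u)$ and $b(-\infty,v)=0$.
The conversion operator $C$ maps $a_{\rm in}$ to $b(\infty,v)$, and the eigenvalues $\eta_1\geq\eta_2\geq\dots$ of $C^\dagger C$ are the efficiencies of the Schmidt modes.
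For a normalized target mode $f$ the selectivity is
\begin{align}\label{S}
S=\|Cf\|^4/\|C\|_\HS^2 ,
\end{align}
where $\|C\|_\HS^2=\sum_n\eta_n$ is the squared Hilbert--Schmidt norm.
When $f$ is the leading Schmidt mode this is the usual figure of merit $\eta_1^2/\sum_n\eta_n$ \cite{reddy13}.

For the moment let $\kappa$ be any function with $\|\kappa\|^2=\int du\,dv\,|\kappa|^2<\infty$.
Without TOCs the kernel $\kappa$ would generate the whole evolution, so $\|\kappa\|^2=\sum_\theta r_\theta^2$ in terms of the first-order Schmidt numbers of Ref.~\cite{qs16}.
Eliminating $b$ from Eq.~(\ref{eom}) gives $\partial_va=-M_va$, where
\begin{align*}
(M_va)(u)=k_v(u)\int_{-\infty}^u du'\,k_v^*(u')a(u')
\end{align*}
and $k_v(u)=\kappa^*(u,v)$. Note that $M_v+M_v^\dagger=\ket{k_v}\bra{k_v}$.
Because $\|M_v\|\leq\|k_v\|^2$ is integrable in $v$, the propagator $R(v,v')$ of this equation exists and has an inverse of norm at most $e^{\|\kappa\|^2}$.
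Writing $R(v)=R(v,-\infty)$, we have
\begin{align}
(Ca_{\rm in})(v)&=i\langle k_v|R(v)a_{\rm in}\rangle,\label{C}\\
\partial_v(R^\dagger R)&=-R^\dagger\ket{k_v}\bra{k_v}R .\label{RR}
\end{align}
Thus $R$ and $C$ are contractions, and $C^\dagger C=1-R^\dagger(\infty)R(\infty)$.
Equation (\ref{RR}) also shows that $R^\dagger R-1$ is of trace class, and that
\begin{align*}
\partial_v\ln\det R^\dagger R=\tr\big[(R^\dagger R)^{-1}\partial_v(R^\dagger R)\big]=-\|k_v\|^2 .
\end{align*}
Integrating over $v$ gives the sum rule
\begin{align}\label{sum}
\prod_n(1-\eta_n)=e^{-\|\kappa\|^2}.
\end{align}
Hence $\eta_1\leq1-e^{-\|\kappa\|^2}$, with equality exactly when no second mode is converted.
In particular, the efficiency can approach unity but never equals it at finite pump energy.
At the operating point $\|\kappa\|\approx2.79$ of Ref.~\cite{qs16}, Eq.~(\ref{sum}) requires $\eta_2<0.98$. The complete conversion of two modes found there is therefore a feature of the third-order approximation.

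We now find all couplings that convert a single mode.
Take normalized functions $f(u)$ and $h(v)$ and a number $0<\eta<1$, and define
\begin{align*}
F(u)=\int_u^\infty|f|^2,\quad H(v)=\int_{-\infty}^v|h|^2,\quad D=1-\eta FH .
\end{align*}
Then for the coupling
\begin{align}\label{drom}
\kappa(u,v)=\sqrt\eta\,f^*(u)h(v)/D(u,v)
\end{align}
the solution of Eq.~(\ref{eom}) with an arbitrary input is
\begin{align}\label{sol}
a=a_{\rm in}-\eta fA\,\frac HD,\qquad b=i\sqrt\eta\,\frac{hA}{D},
\end{align}
where $A(u)=\int_{-\infty}^uf^*a_{\rm in}$.
This is checked by substitution, using $\partial_uD=\eta|f|^2H$ and $\partial_v(H/D)=|h|^2/D^2$.
Since $D(\infty,v)=1$, we obtain
\begin{align}\label{rank1}
C=i\sqrt\eta\,\ket h\bra f .
\end{align}

There are no other single-mode couplings, because $C$ determines $\kappa$.
To see this, note from Eq.~(\ref{C}) that $C$ fixes the vectors $\xi_v=R^\dagger(v)k_v$, with $\int dv\|\xi_v\|^2<\infty$.
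The bounded operator $Q=(R^\dagger)^{-1}$ obeys $\partial_vQ=M_v^\dagger Q$, where $M_v$ is quadratic in $k_v=Q\xi_v$.
Two couplings with the same $C$ therefore satisfy
\begin{align*}
\|Q(v)-\tilde Q(v)\|\leq\text{const}\int_{-\infty}^vdv'\,\|\xi_{v'}\|^2\|Q(v')-\tilde Q(v')\| ,
\end{align*}
and Gr\"onwall's inequality gives $Q=\tilde Q$ and $\kappa=\tilde\kappa$.
By Eq.~(\ref{sum}) every $C$ of rank one has the form (\ref{rank1}) with $\eta<1$, so it comes from Eq.~(\ref{drom}).

A waveguide does not supply an arbitrary function of two variables, but only the product (\ref{prod}).
Our main result is that this is enough.
\emph{Let the pump travel with the input field ($\lambda=0$), and for any $T>0$ and any real function $\phi$ take}
\begin{align}\label{design}
g(s)=\sech s,\qquad p(u)=\begin{cases}e^{i\phi(u)}&-T<u<0,\\0&\text{otherwise.}\end{cases}
\end{align}
\emph{Then $C$ is exactly of the single-mode form (\ref{rank1}), with}
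\begin{align}\label{modes}
\eta=1-e^{-2T},\quad f=\sqrt{\frac2\eta}\,p^*(u)e^u,\quad h=\frac{\sech v}{\sqrt2}.
\end{align}
To prove this, insert Eq.~(\ref{modes}) in Eq.~(\ref{drom}).
For $-T<u<0$ we have $\eta F=1-e^{2u}$, while $H=e^v/(2\cosh v)$. Therefore
\begin{align}\label{D}
D=\frac{e^{-v}+e^{2u+v}}{2\cosh v}=\frac{e^u\cosh(u+v)}{\cosh v},
\end{align}
and Eq.~(\ref{drom}) becomes $\kappa=p(u)\sech(u+v)$, which is the design (\ref{design}).

The selectivity is thus $S=1-e^{-2T}$, and every mode orthogonal to $f$ has zero conversion probability.
Since $\|\kappa\|^2=2T$, the bound from Eq.~(\ref{sum}) is saturated: no coupling of the same norm converts any photon more efficiently.
In laboratory units the profile is $\sech(z/\ell)$, the pump lasts a time $T\sigma\ell$, and its power is such that the peak coupling is $1/\ell$.

The physics is quite different from that of a conventional QPG.
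The kernel $p(u)\sech(u+v)$ is not separable, so the first Magnus term is multimode, and it is the TOCs that remove the unwanted modes.
Inside the pump window the input field experiences a sech coupling with Rabi angle $2\pi$, the transparent pulse of Rosen and Zener and of McCall and Hahn \cite{sit}.
By Eqs.~(\ref{sol}) and (\ref{D}), the converted field there is proportional to $e^{-u}A(u)\sech(z/\ell)$, whatever the input.
Back-conversion exactly compensates its walk-off, so it is held in one spatial mode until the pump ends.
Within the window the unconverted output is
\begin{align}\label{cav}
a(u,\infty)=a_{\rm in}(u)-2p^*(u)\int_{-T}^udu'\,e^{u'-u}p(u')a_{\rm in}(u'),
\end{align}
which is the response of a one-sided cavity.
The crystal therefore acts as the single-mode resonator of Ref.~\cite{cavity}, with no mirrors and no adiabatic approximation.

The design has a mirror image.
The family (\ref{drom}) is invariant under $\kappa(u,v)\to\kappa^*(-v,-u)$, which exchanges $f(u)$ with $h(-u)$ and $\lambda=0$ with $\lambda=1$.
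A pump traveling with the converted field thus selects the mode $\sech(u)/\sqrt2$.
Its squared overlap with the normalized Gaussian proportional to $e^{-0.32u^2}$ is $0.994$. A Gaussian photon, as considered in Ref.~\cite{qs16}, is then converted with probability $0.994\,\eta$ by a strictly single-mode device.

We next show that there is no other solution.
\emph{If $g$ and $p$ are square integrable and smooth away from isolated points, and $C$ has rank one, then the device is (\ref{design}) or its mirror image}, up to the choice of $\ell$, of origins, of constant factors traded between $g$ and $p$, and of carrier frequencies.
Let $\mathcal G$ and $\mathcal P$ be the open sets on which $g$ and $p$ are smooth and nonzero, and ignore sets of measure zero.
The coupling must have the form (\ref{drom}), so it is nonzero on a product set $E\times V$ in the $(u,v)$ plane, and
\begin{align}\label{logD}
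\partial_u\ln D=\eta|f|^2H/D=\int_{-\infty}^vdv'\,|\kappa(u,v')|^2 .
\end{align}
It follows that $\partial_u\partial_v\ln|\kappa|=-|\kappa|^2$ wherever $\kappa$ is smooth and nonzero, which is Liouville's equation.

Suppose first that $\lambda\neq0,1$, and put $w=u-\lambda s$. For all $s\in\mathcal G$ and $w\in\mathcal P$, Liouville's equation reads
\begin{align*}
(\ln|g|)''(s)-\lambda(1-\lambda)(\ln|p|)''(w)=-|g(s)|^2|p(w)|^2 .
\end{align*}
Taking differences in both $s$ and $w$ removes the left side, so either $|g|$ is constant on $\mathcal G$ or $|p|$ is constant on $\mathcal P$.
By square integrability that set has finite measure.
But $\mathcal G$ contains $u+V$, and $\mathcal P$ contains $(1-\lambda)u-\lambda V$, for almost every $u\in E$.
If $E$ were unbounded, each would contain infinitely many disjoint translates of a set of positive measure. So $E$ is bounded, and likewise $V$.
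The convex hull of the support of $\kappa$ is then a rectangle with sides along the $u$ and $v$ axes.
By Eq.~(\ref{prod}) it is also a parallelogram with two sides along lines of constant $u+v$, a contradiction.

By the mirror symmetry it remains to treat $\lambda=0$.
Let $\gamma(s)=\|g\|^{-2}\int_{-\infty}^s|g|^2$. Dividing Eq.~(\ref{logD}) by its value at $v=\infty$ gives, for $u\in\mathcal P$,
\begin{align*}
\gamma(u+v)=(1-\eta F)H/D,\quad 1-\gamma(u+v)=(1-H)/D .
\end{align*}
These hold for a whole interval of $u$, so $\gamma$ is never $0$ or $1$. The continuous function $Y=\ln[\gamma/(1-\gamma)]$ then obeys
\begin{align}\label{Y}
Y(u+v)=\ln[1-\eta F(u)]+\ln\frac{H(v)}{1-H(v)} .
\end{align}
Hence $Y(s+\delta)-Y(s)$ is independent of $s$ for all small $\delta$, and $Y$ is affine.
Choosing $\ell$ and the origin so that $Y=2s$, and normalizing $g$, we get $|g|=\sech s$.
By Eq.~(\ref{logD}) at $v=\infty$, the derivative of $\ln(1-\eta F)$ is $2|p|^2$.
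Equation (\ref{Y}) now gives $\int_{u_1}^{u_2}|p|^2=u_2-u_1$ for all $u_1,u_2\in\mathcal P$. Thus $|p|=1$ on $\mathcal P$, and $\mathcal P$ is an interval, necessarily finite.
Finally, the phase of $g(u+v)$ must be a function of $u$ plus a function of $v$. It is therefore linear, which amounts to a shift of carrier frequencies. This completes the proof.

A real crystal is finite, so we need to know how $C$ responds to a change in $\kappa$. For any two couplings,
\begin{align}\label{lip}
\|C-\tilde C\|_\HS\leq\|\kappa-\tilde\kappa\|\Big(1+\tfrac1{\sqrt2}\|\kappa+\tilde\kappa\|'\Big),
\end{align}
where the prime restricts the norm to those $v$ for which $k_v\neq\tilde k_v$.
To derive this, split $C-\tilde C$ using Eq.~(\ref{C}).
The part $i\bra{k_v-\tilde k_v}\tilde R(v)$ has Hilbert--Schmidt norm at most $\|\kappa-\tilde\kappa\|$.
In the remaining part, $i\bra{k_v}[R(v)-\tilde R(v)]$, we insert
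\begin{align*}
R(v)-\tilde R(v)=-\int_{-\infty}^vdv'\,R(v,v')(M_{v'}-\tilde M_{v'})\tilde R(v') .
\end{align*}
The result is $-\int dv'\,C_{v'}(M_{v'}-\tilde M_{v'})\tilde R(v')$, where $C_{v'}$ is the conversion operator for $\kappa$ restricted to $v>v'$.
Both $C_{v'}$ and $\tilde R$ are contractions.
The kernel of $M-\tilde M$ is the triangular half of the Hermitian kernel $\ket k\bra k-\ket{\tilde k}\bra{\tilde k}$, so
$\|M-\tilde M\|_\HS\leq\|k-\tilde k\|\,\|k+\tilde k\|/\sqrt2$.
The Cauchy--Schwarz inequality in $v'$ then gives Eq.~(\ref{lip}).

Now suppose that $\tilde C$ is within a Hilbert--Schmidt distance $\Delta$ of an operator of the form (\ref{rank1}).
The total conversion of the modes orthogonal to $f$ is $y=\|\tilde C(1-\ket f\bra f)\|_\HS^2\leq\Delta^2$.
With $x=\|\tilde Cf\|^2$, the sum rule gives $x+y=\sum_n\tilde\eta_n\geq1-e^{-\|\tilde\kappa\|^2}$.
Since $S=x^2/(x+y)\geq x-y$, we find
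\begin{align}\label{Sbound}
S\geq1-e^{-\|\tilde\kappa\|^2}-2\Delta^2 .
\end{align}

Let us apply this to the design (\ref{design}) cut off at $|s|=X$, that is, to a crystal of length $L=2X\ell$.
Then $\|\tilde\kappa\|^2=2T\tanh X$ and $\|\kappa-\tilde\kappa\|^2\leq4Te^{-2X}$.
The two couplings differ only for $v>X$ or $v<T-X$. Using $1-\tanh s\leq2e^{-2s}$, each of these regions contributes at most $e^{2(T-X)}$ to $\|\kappa\|^2$.
Equation (\ref{lip}) therefore allows us to take
\begin{align*}
\Delta=2\sqrt T\,e^{-X}\big(1+2e^{T-X}\big).
\end{align*}
For $X=T+2$ we have $2\Delta^2\leq0.24\,Te^{-2T}$ and $e^{-2T\tanh X}\leq1.02\,e^{-2T}$, so that
\begin{align}\label{finite}
1-S\leq(1.02+0.24\,T)\,e^{-2T},\qquad L=(2T+4)\ell .
\end{align}
Table~\ref{tab} lists some values.
Already at $T=3$ one pass exceeds the two-stage selectivity of Ref.~\cite{reddy15}; for a total walk-off $\sigma L=10$~ps this calls for a 3~ps pump.
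Because $\ell$ is ours to choose, Eq.~(\ref{finite}) can be used at fixed length and peak nonlinearity.
The pump energy then scales as $TL/\ell$, and so grows only as $\ln^2[1/(1-S)]$.
By comparison, the TOCs of a cascade fall as a power of the number of stages \cite{qs16}.

\begin{table}[b]
\caption{\label{tab}Guaranteed single-pass selectivity, from Eq.~(\ref{finite}). The unit of pump energy is the energy that gives $\|\kappa\|=1$ in a uniform crystal of the same length and peak nonlinearity.}
\begin{ruledtabular}
\begin{tabular}{cccl}
$T$ & $L/\ell$ & Pump energy & $S$ at least\\
\hline
3 & 10 & 30 & 0.9956\\
4 & 12 & 48 & 0.9993\\
6 & 16 & 96 & 0.99998
\end{tabular}
\end{ruledtabular}
\end{table}

The pump need not be exactly rectangular.
Take any $p$ with $\int|p|^2=T$, and let $W(u)=-\int_u^\infty|p|^2$.
Repeating the step (\ref{D}) with $W$ in place of $u$ shows that $\kappa_0=p(u)\sech[W(u)+v+v_0]$ is exactly single mode for any constant $v_0$, with
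\begin{align}\label{fW}
\eta=1-e^{-2T},\qquad f=\sqrt{2/\eta}\,p^*(u)e^{W(u)} .
\end{align}
Let $d^2$ be the variance of $u-W(u)$ under the weight $|p|^2/T$, and let $v_0$ be its mean.
Since $\int(\sech')^2=2/3$, the actual coupling $p(u)\sech(u+v)$ is within $d\sqrt{2T/3}$ of $\kappa_0$.
Truncating the crystal adds at most $2\sqrt Te^{-X}$, and both couplings have norm at most $\sqrt{2T}$.
Thus Eq.~(\ref{Sbound}) holds with
\begin{align}\label{robust}
\Delta=\sqrt T\,\big(1+2\sqrt T\big)\big(\sqrt{2/3}\,d+2e^{-X}\big).
\end{align}
For example, linear ramps of the power lasting $r$ at each edge give $d^2\leq r^3/(60T)$. A small fractional error $\epsilon$ in the power gives $d\approx|\epsilon|T/\sqrt{12}$.

Let us finally ask which modes can be selected.
First, the phase $\phi$ in Eq.~(\ref{design}) is free.
The choices $\phi=2\pi nF(u)$, with $n$ an integer, select in turn each element of a complete orthonormal basis on the pump window, with no crosstalk.
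Second, the pump may be a train of $N$ identical subpulses of any shape, with period $T/N$ and unit mean power.
Then $u-W$ is periodic over the train and has slope at most one, so $d\leq T/(2N)$.
The mode (\ref{fW}) is a superposition of frequency bins whose complex weights are set freely by the comb lines of the pump. The extra error is of order $1/N^2$, where $N$ counts subpulses in a single pass.

Third, \emph{any mode $\psi$ can be selected with $S$ arbitrarily close to one if the input first crosses a spectral phase mask.}
Because $\phi$ is free, it is enough that the mask give the pulse a modulus close to $m(u)=\sqrt{2/\eta}\,e^u$ on $(-T,0)$.
Given $\delta>0$, approximate the spectral modulus of $\psi$ to within $\delta$ in norm by a normalized step function, with weights $q_j>0$ on finitely many frequency intervals $I_j$.
Divide $(-T,0)$ into consecutive intervals $J_j$ with $\int_{J_j}m^2=q_j$.
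Subdividing the $I_j$ makes the $J_j$ short, so we may assume that the step function $\bar m$ equal to $\sqrt{q_j/|J_j|}$ on $J_j$ is within $\delta$ of $m$.
Let the mask remove the spectral phase of $\psi$ and apply on each $I_j$ a quadratic phase whose group delay maps $I_j$ onto $J_j$.
The dispersion this requires is proportional to $\ell$.
As a quadratic spectral phase grows without bound, a square-integrable pulse approaches in norm a rescaled copy of its spectrum, times a phase (Ref.~\cite{reedsimon}, Theorem IX.31).
Applying this to each $I_j$, we see that for large $\ell$ the modulus of the masked pulse is within $2\delta$ of $\bar m$, and so within $3\delta$ of $m$.
With $-\phi$ equal to its phase, the masked pulse is within $3\delta$ of $f$.
The bound (\ref{Sbound}) then holds for $\psi$ with $\Delta$ replaced by $\Delta+3\delta$, which proves the claim.
As in a conventional QPG, this use requires a walk-off much longer than the coherence time of the photon.

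In this letter we have shown that time ordering sets no limit below unity on the selectivity of single-pass FC.
A sech profile with a flat-top pump converts exactly one mode, it is the only design that does so, and a finite crystal approaches it exponentially fast.
The price is a larger pump energy than in a conventional QPG, and a phase mask when the temporal intensity of the target mode is prescribed.
As in the cavity scheme, the unconverted modes are reshaped, here by the known map (\ref{cav}).
Our results are analytical and hold within the model (\ref{HI}); loss, group velocity dispersion and pump depletion remain to be assessed for a particular platform.

\end{document}
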